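\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\arc}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\pagestyle{plain}

\title{Min CSP on Any Number of Elements:\\ Orders with Many Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Jonsson, Kuivinen and Thapper showed that a $\{0,1\}$-valued core on four
elements is tractable if it is submodular on a chain or has a 1-defect chain
multimorphism, and is NP-hard otherwise. Thapper and \v{Z}ivn\'y later proved a
dichotomy for all finite-valued languages. Their criterion is the existence of
a symmetric fractional polymorphism, which leaves open what the tractable
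languages look like. We determine the maximal tractable finite-valued cores on
every finite domain. Each is given by a partial order, unique up to reversal,
and at most one linear inequality for each incomparable pair. A function
belongs to the class when its binary sections are Monge and its unary sections
satisfy the inequalities. It follows that the complexity of a core is
determined by its minors of arity at most two, through the bipartiteness of a
graph. We list the classes for finite-valued languages on four elements, and
for Min CSP on five elements, where binary multimorphisms cease to be
sufficient.
\end{abstract}

\section{Introduction}

The subject of this paper is the exact minimisation of a sum of local cost
functions over a finite domain. When the permitted cost functions are fixed in
advance, this is known as a \emph{valued constraint satisfaction problem}
(VCSP). We only consider finite costs.

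\begin{definition}
A \emph{language} on a finite set $D$ is a set $\Gamma$ of functions
$D^k\to\Q$, of various arities $k$. The problem {\rm VCSP}$(\Gamma)$ is the
following.
\begin{description}
\item[Instance:] A sum $\sum_i\varrho_i h_i(\bs x_i)$, where $\varrho_i\ge0$ is
rational, $h_i\in\Gamma$, and $\bs x_i$ is a tuple of variables.
\item[Goal:] Assign values in $D$ to the variables so as to minimise the sum.
\end{description}
\end{definition}

A language is \emph{tractable} if each finite subset gives a polynomial-time
problem, and \emph{NP-hard} if some finite subset gives an NP-hard problem. The
case of $\{0,1\}$-valued functions is called {\sc Min CSP}. It is standard that
one may restrict attention to \emph{cores} (Section~\ref{sec:prel}).

For {\sc Min CSP}, submodularity on a chain accounts for all tractable cores on
two elements~\cite{Creignou}, on three elements~\cite{JKK}, and in the presence
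of all unary functions~\cite{DJKK}. Jonsson, Kuivinen and Thapper~\cite{JKT}
found that four elements require one more class. It is defined by a
\emph{1-defect chain}, an order with a single incomparable pair. For arbitrary
rational costs, the tractable cores have been listed on two
elements~\cite{CCJK}, on three elements~\cite{HKP}, and in the presence of all
unary functions~\cite{KZ}. Explicit criteria are also known for languages
arising from metrics~\cite{Hirai,DK}. The most general result is due to Thapper
and \v{Z}ivn\'y~\cite{TZ}: a language either has a binary symmetric fractional
polymorphism, and is then solved by linear programming~\cite{KTZ}, or it is
NP-hard. This settles the dichotomy. However, the criterion asks for a
distribution on the $|D|^{|D|(|D|+1)/2}$ symmetric binary operations, and it
does not describe the tractable classes in the way that the earlier theorems do.
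To our knowledge, no such description was available for finite-valued languages
on four elements, or for {\sc Min CSP} on five.

Our aim is to give such a description for every finite domain and all rational
costs. Call an incomparable pair in a partial order a \emph{defect}. We show
that a core is NP-hard unless there is a partial order on $D$ with the following
two properties, in which case it is tractable (Theorem~\ref{thm:main}).
\begin{itemize}
\item Fixing all but two arguments of a cost function gives a Monge function.
\item Fixing all but one argument gives a solution $u$ of a \emph{defect
system}. Such a system has at most one inequality for each defect $\{b,c\}$.
This inequality bounds a weighted mean of $u(b)$ and $u(c)$ from below by a
weighted mean of $u$ over a chain of elements comparable with both.
\end{itemize}
The description has no redundancy: the defect systems, up to reversal of the
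order, are in bijection with the maximal tractable cores
(Theorem~\ref{thm:max}). One consequence is that the complexity of a core is
already determined by its unary and binary minors. For small domains the systems
can be listed by hand. There are six families on four elements
(Theorem~\ref{thm:four}), and the theorem of~\cite{JKT} is the $\{0,1\}$-valued
case of this list. For {\sc Min CSP} on five elements
(Theorem~\ref{thm:five}), we meet a tractable class that no binary multimorphism
explains.

The tractability part of the proof is in Section~\ref{sec:tract}. Its main step
shows that the inequalities of a suitable cone of functions can always be
relaxed to inequalities of the local form above. This step was suggested by the
description of extremal relations in toric geometry~\cite{Reid,Batyrev},
although no result from that area is used. Local inequalities then pass to
functions of many variables by a telescoping argument, of the kind used for
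submodular functions~\cite{Topkis}, 1-defect chains~\cite{JKT}, and skew
bisubmodular functions~\cite{HKP}. The hardness part is in
Section~\ref{sec:graph}. It uses a graph on ordered pairs of elements, following
Takhanov~\cite{Takhanov}, Kolmogorov and \v{Z}ivn\'y~\cite{KZ},
and~\cite{JKT,TZ}. The new point is that this graph can be built directly from
the cost functions, with no minimisation over auxiliary variables.
Sections~\ref{sec:class} and~\ref{sec:small} contain the classifications, and
two proofs are postponed to Section~\ref{sec:proofs}. The dichotomy theorem
of~\cite{TZ} is not used, so we also obtain a new proof of it.

\section{Preliminaries}\label{sec:prel}

Throughout, $D$ is a finite set with at least two elements. We write $1_A$ for
the indicator function of a set $A$.

\subsection{Minors, fractional polymorphisms and cores}

A \emph{minor} of $h:D^k\to\R$ is a function
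$(x_1,\dots,x_n)\mapsto h(t_1,\dots,t_k)$, where each $t_i$ is one of the
variables or a constant from $D$. It is a \emph{section} if each variable occurs
exactly once among the $t_i$. The minors and sections of a language are those of
its members. Note that swapping the two variables of a binary section gives a
binary section.

A $k$-ary \emph{fractional polymorphism} of a set of functions is a probability
distribution $\omega$ on the operations $g:D^k\to D$ such that
\[
\sum_g\omega(g)\,h(g(\bs x^1,\dots,\bs x^k))\le\frac1k\sum_{i=1}^k h(\bs x^i)
\]
for all $h$ in the set and all tuples $\bs x^i$. Here $g$ acts coordinatewise.
It is \emph{symmetric} if the operations in its support are invariant under all
permutations of their arguments. A pair $(f,g)$ of binary operations is a
\emph{binary multimorphism} if giving weight $\frac12$ to each yields a
fractional polymorphism.

A finite language is a \emph{core} if its unary fractional polymorphisms are
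supported on injective operations. For $\{0,1\}$-valued languages this agrees
with the definition by endomorphisms in~\cite{JKT}. Every finite language is
equivalent to a core on a subset of $D$~\cite{TZ}. We call an infinite language
a core if some finite subset is one. We need two known results.

\begin{theorem}[{\cite[Theorem 1]{KTZ}}]\label{thm:blp}
A finite language with a symmetric fractional polymorphism of every arity
$k\ge2$ is solved by the basic linear programming relaxation, and is therefore
tractable.
\end{theorem}

\begin{theorem}[{\cite{CCJK,HKP}; see \cite[Section 2]{TZ}}]\label{thm:mc}
Let $\Gamma$ be a finite core and let $a\ne b$. Suppose that a binary function
whose minimisers are exactly $(a,b)$ and $(b,a)$ can be obtained from a
non-negative rational combination of minors of $\Gamma$ by minimising over some
of the variables. Then $\Gamma$ is NP-hard.
\end{theorem}

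\subsection{Orders and cones of functions}

Let $X$ be a finite set, and let $[x]\in\R^X$ be the unit vector at $x$. For a
function $u\in\R^X$ and a vector $r\in\R^X$, put $u(r)=\sum_x r(x)u(x)$. For a
convex cone $K\subseteq\R^X$ of functions and a distribution $p$ on $X$, let
\[
Q_K(p)=\{\,q \text{ a distribution on } X : u(q)\le u(p)\text{ for all }u\in K\,\}.
\]
This set is compact and convex, and contains $p$. Cones always contain $0$, and
$\ri K$ denotes the relative interior of $K$.

\begin{lemma}\label{lem:sep}
Let $u_0\in\ri K$, and let $q$ minimise $u_0$ over $Q_K(p)$. Then some
$u\in\ri K$ attains its minimum at every point of $\supp q$.
\end{lemma}

\begin{proof}
The functions that attain their minimum at every point of $\supp q$ form a
polyhedral cone $N$. Suppose that $N$ is disjoint from $\ri K$. Since $N$ is
polyhedral, some hyperplane separates $N$ from $K$ and does not contain
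$K$~\cite[Theorem 20.2]{Rock}. So there is a vector $r$ with $u(r)\ge0$ on $N$,
$u(r)\le0$ on $K$, and $u_0(r)<0$. The cone $N$ contains the constant functions
and $1_{\{x\}}$ for $x\notin\supp q$. Hence the coordinates of $r$ sum to zero
and are non-negative outside $\supp q$. For small $\varepsilon>0$ we get
$q+\varepsilon r\in Q_K(p)$, contradicting the choice of $q$.
\qed
\end{proof}

Now let $X$ be partially ordered. A \emph{defect} is a pair of incomparable
elements. A \emph{covering pair} is a pair $x<y$ with no element strictly
between. A \emph{chain distribution} is a distribution whose support is a chain.

\begin{definition}
A convex cone $K\subseteq\R^X$ is \emph{adapted} to $X$ if it has non-empty
interior, each element of $X$ is the unique minimiser of a member of $K$, and
the minimisers of each interior point of $K$ form a chain.
\end{definition}

A \emph{midpoint rule} $m$ assigns a chain distribution $m_e$ to each defect
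$e=\{x,y\}$. It defines non-zero vectors $L_e=\frac12([x]+[y])-m_e$ and a cone
\[
U_m=\{\,u : u(L_e)\ge0\text{ for all defects }e\,\}.
\]
The interior of $U_m$ consists of the $u$ with $u(L_e)>0$ for all $e$.

\begin{lemma}\label{lem:adapted}
\begin{enumerate}
\item If $K$ is adapted and $u_0$ is an interior point, then every minimiser of
$u_0$ over $Q_K(p)$ is a chain distribution.
\item If $K$ is adapted and a set of one or two elements is the set of
minimisers of some $u\in K$, then it is the set of minimisers of an interior
point. In particular, it is a chain.
\item If $U_m$ has non-empty interior and each element is the unique minimiser
of a member of $U_m$, then $U_m$ is adapted.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:sep}. For a singleton in (2), add a small
multiple of an interior point to $u$. For a pair $\{a,b\}$, take interior points
with unique minimisers $a$ and $b$, respectively. Some positive combination $v$
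of them has $v(a)=v(b)$, and we use $u+\varepsilon v$. For (3), a function
minimised at both elements of a defect $e$ has $u(L_e)\le0$, so it is not an
interior point.
\qed
\end{proof}

If $P$ is a partial order on $D$, then $P^n$ denotes the coordinatewise order on
$D^n$. Given chain distributions $q_1,\dots,q_n$ on $P$, there is exactly one
chain distribution on $P^n$ with these marginals, their \emph{monotone
coupling}. It is obtained by choosing $t\in(0,1]$ uniformly and taking the
$t$-quantile of every $q_i$.

A binary function $h$ is \emph{Monge} on $P$ if
\begin{equation}\label{eq:monge}
h(x,y)+h(x',y')\le h(x,y')+h(x',y)\qquad\text{whenever } x\le x',\ y\le y'.
\end{equation}
If all binary sections of a function are Monge, then \eqref{eq:monge} also holds
when $x$ and $y$ stand for two disjoint blocks of arguments and the other
arguments are fixed. To see this, pass from $x$ to $x'$ and from $y$ to $y'$ one
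coordinate at a time, and add up the resulting inequalities.

\section{New Tractable Classes}\label{sec:tract}

This section defines the classes of the classification and proves that they are
tractable.

\begin{definition}
An \emph{exchange inequality} at a defect $\{b,c\}$ of a partial order is an
inequality
\begin{equation}\label{eq:exch}
\lambda u(b)+(1-\lambda)u(c)\ \ge\ \sum_{z\in Z}\gamma_z u(z),
\end{equation}
where $0<\lambda<1$, the $\gamma_z$ are positive reals with sum $1$, and $Z$ is
a chain of elements comparable with both $b$ and $c$.
\end{definition}

Since $b$ and $c$ are incomparable, each $z\in Z$ lies below both or above both.
We identify \eqref{eq:exch} with the vector
$L=\lambda[b]+(1-\lambda)[c]-\sum_z\gamma_z[z]$. For a set $\Lambda$ of such
inequalities, $U(\Lambda)$ is the cone of its \emph{solutions}. A solution is
\emph{strict} if it satisfies all the inequalities strictly, that is, if it is
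an interior point of $U(\Lambda)$.

\begin{definition}\label{def:system}
Let $P$ be a partial order on $D$, and let $\Lambda$ be a set of exchange
inequalities, at most one at each defect. Then $(P,\Lambda)$ is a \emph{defect
system} if the following hold.
\begin{description}
\item[(D1)] Every singleton and every covering pair is the set of minimisers of
a strict solution.
\item[(D2)] The minimisers of every strict solution form a chain.
\item[(D3)] If $L\in\Lambda$ is at the defect $e$, then a non-negative
combination of $\Lambda$ with no positive coordinate outside $e$ uses no member
other than $L$.
\end{description}
Let $\M(P,\Lambda)$ be the set of real-valued functions on $D$, of all arities,
whose unary sections are solutions of $\Lambda$ and whose binary sections are
Monge on $P$. Let $\Gamma(P,\Lambda)$ be the language of its rational-valued
members.
\end{definition}

By (D1) and (D2), the cone $U(\Lambda)$ is adapted to $P$. Condition (D3) and
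the part of (D1) on covering pairs serve to make the classes maximal. Reversing
the order gives a defect system with the same class. The next lemma provides
many examples.

\begin{lemma}\label{lem:centred}
Let $T$ be the set of elements that are comparable with all elements of $P$.
\begin{enumerate}
\item In a defect system $(P,\Lambda)$, each element outside $T$ lies in the
defect of some member of $\Lambda$.
\item Suppose that $\Lambda$ has at most one inequality at each defect, and that
$Z\subseteq T$ in all of them. Then $(P,\Lambda)$ is a defect system if and only
if there is an inequality at every defect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\{x,y\}$ be a defect and suppose that $L(x)\le0$ for all $L\in\Lambda$.
Take a strict solution with unique minimiser $y$, and lower its value at $x$ to
the minimum. It remains strict, contradicting (D2).

(2) For non-empty $S\subseteq D$, let $u_S$ be $0$ on $S$, $1$ on
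$T\setminus S$, and $M$ elsewhere. For large $M$, it strictly satisfies each
inequality whose defect is not contained in $S$. If a defect $S$ has no
inequality, then $u_S$ violates (D2). Suppose instead that every defect has one.
The functions $u_S$ for chains $S$ give (D1). A function minimised at both
elements of a defect cannot satisfy its inequality strictly, which gives (D2).
Finally, no element of a defect lies in $T$. So a non-negative combination is
positive on the defect of each inequality that it uses, and (D3) follows.
\qed
\end{proof}

\begin{example}
A chain with $\Lambda=\emptyset$ gives the submodular functions on that chain.
The order $a<b,c$ with the inequality
$\lambda u(b)+(1-\lambda)u(c)\ge u(a)$ corresponds to skew
bisubmodularity~\cite{HKP}. An order with one defect $\{b,c\}$ and the
inequality $u(b)+u(c)\ge u(z)+u(z')$, where $z\neq z'$, gives a 1-defect chain
class of~\cite{JKT}; see Lemma~\ref{lem:mm}.
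\end{example}

Exchange inequalities look special, but the following proposition shows that
they are always enough. We shall apply it both to orders on $D$ and to their
powers. It is proved in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:local}
Let $K$ be a cone adapted to a finite partial order $X$. Then there is a set
$\Lambda$ of exchange inequalities on $X$, at most one at each defect, such that
$K\subseteq U(\Lambda)$, the cone $U(\Lambda)$ is adapted to $X$, and {\rm(D3)}
holds.
\end{proposition}

For the rest of this section, fix a defect system $(P,\Lambda)$. Put
$U=U(\Lambda)$ and $\M=\M(P,\Lambda)$, and let $\M_n$ be the cone of $n$-ary
members of $\M$.

\begin{lemma}\label{lem:tensor}
Let $\bs b,\bs c,\bs z^1,\dots,\bs z^s\in D^n$, and suppose that each $\bs z^j$
is $\le$ both of $\bs b,\bs c$ or $\ge$ both. Let $0<\lambda<1$, and let
$\gamma_1,\dots,\gamma_s$ be positive with sum $1$. If
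$\lambda u(b_i)+(1-\lambda)u(c_i)\ge\sum_j\gamma_j u(z^j_i)$ for all $i$ and all
$u\in U$, then
\[
\lambda h(\bs b)+(1-\lambda)h(\bs c)\ge\sum_j\gamma_j h(\bs z^j)
\qquad\text{for all }h\in\M_n.
\]
\end{lemma}

\begin{proof}
Define
\begin{align*}
\bs w^i&=(b_1,\dots,b_{i-1},b_i,c_{i+1},\dots,c_n),\\
\bs v^{i,j}&=(b_1,\dots,b_{i-1},z^j_i,c_{i+1},\dots,c_n),\\
\bs y^{i,j}&=(z^j_1,\dots,z^j_{i-1},z^j_i,c_{i+1},\dots,c_n),
\end{align*}
and $\bs w^0=\bs y^{0,j}=\bs c$. For $1\le i\le n$ we have
\begin{align*}
\lambda\bigl(h(\bs w^i)-h(\bs w^{i-1})\bigr)
&\ge\sum_j\gamma_j\bigl(h(\bs v^{i,j})-h(\bs w^{i-1})\bigr)\\
&\ge\sum_j\gamma_j\bigl(h(\bs y^{i,j})-h(\bs y^{i-1,j})\bigr).
\end{align*}
The first inequality is the hypothesis, applied to a unary section in the $i$th
argument. The second is \eqref{eq:monge} for the blocks $\{1,\dots,i-1\}$ and
$\{i\}$. It applies whether $\bs z^j$ lies below or above $\bs b$ and $\bs c$.
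Summing over $i$ gives
$\lambda(h(\bs b)-h(\bs c))\ge\sum_j\gamma_j(h(\bs z^j)-h(\bs c))$, as required.
\qed
\end{proof}

\begin{lemma}\label{lem:minors}
The class $\M$ is closed under taking minors.
\end{lemma}

\begin{proof}
The binary sections of a minor of $h\in\M$ are Monge by the block form of
\eqref{eq:monge}. A unary section of a minor has the form
$x\mapsto h(\bs t(x))$, where each entry of $\bs t(x)$ is $x$ or a constant. It
satisfies each inequality \eqref{eq:exch} in $\Lambda$, by
Lemma~\ref{lem:tensor} applied to $\bs t(b)$, $\bs t(c)$, and $\bs t(z)$ for
$z\in Z$.
\qed
\end{proof}

\begin{lemma}\label{lem:power}
The cone $\M_n$ is adapted to $P^n$. It has an interior point $h^*$ that is
invariant under all permutations of the arguments.
\end{lemma}

\begin{proof}
Take a strict solution $u^*$ and a function $\varphi$ that is strictly
increasing on $P$. Put $\sigma(\bs x)=\sum_i\varphi(x_i)$ and
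\[
h^*(\bs x)=\sum_i u^*(x_i)-\varepsilon\,\sigma(\bs x)^2 .
\]
For small $\varepsilon>0$, the unary sections of $h^*$ are strict solutions.
Its binary sections satisfy \eqref{eq:monge} strictly when $x<x'$ and $y<y'$. So
$h^*$ is an interior point of $\M_n$. The cone $\M_n$ also contains the
\emph{separable} functions $\sum_i u_i(x_i)$ with $u_i\in U$, and each tuple is
the unique minimiser of one of these.

We define a midpoint rule $m$ on $P^n$. Let $e=\{\bs x,\bs y\}$ be a defect, and
put $p_i=\frac12([x_i]+[y_i])$. If $x_i$ and $y_i$ are equal or comparable, let
$q_i=p_i$. Otherwise, let $q_i$ be a chain distribution in $Q_U(p_i)$, which
exists by Lemma~\ref{lem:adapted}(1). Let $m_e$ be the monotone coupling of the
$q_i$. Then $U_m$ contains the separable functions.

We claim that $h^*(L_e)>0$ for small $\varepsilon$. Suppose first that some
$\{x_i,y_i\}$ is a defect. Then $p_i-q_i$ is a non-zero vector on which all
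members of $U$ are non-negative. Hence $u^*(p_i-q_i)>0$, and the claim follows.
Otherwise $m_e$ is uniform on the coordinatewise minimum and maximum of $\bs x$
and $\bs y$. The values of $\sigma$ at these two tuples have the same sum as
$\sigma(\bs x)$ and $\sigma(\bs y)$, and are strictly further apart. Thus the
quadratic term gives $h^*(L_e)>0$.

By Lemma~\ref{lem:adapted}(3), $U_m$ is adapted to $P^n$.
Proposition~\ref{prop:local} gives a set $\Lambda_n$ of exchange inequalities on
$P^n$ such that $U(\Lambda_n)$ is adapted and contains $U_m$. Each of these
inequalities holds for the functions $\bs x\mapsto u(x_i)$ with $u\in U$. By
Lemma~\ref{lem:tensor}, it holds for all of $\M_n$. So every interior point of
$\M_n$ is an interior point of $U(\Lambda_n)$, and its minimisers form a chain.
\qed
\end{proof}

\begin{proposition}\label{prop:tract}
For each $k\ge2$, the class $\M$ has a symmetric $k$-ary fractional polymorphism
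whose support is a chain in the pointwise order. In particular,
$\Gamma(P,\Lambda)$ is tractable.
\end{proposition}

\begin{proof}
Let $n=|D|^k$, and identify $D^n$ with the set of $k$-ary operations. Let $p$ be
the uniform distribution on the $k$ projections. The symmetric group $S_k$ acts
on operations by permuting their arguments. This action permutes the $n$
coordinates, so it preserves the order $P^n$, the cone $\M_n$, and $h^*$. It
also preserves $p$.

Take a minimiser of $h^*$ over $Q_{\M_n}(p)$ and average it over $S_k$. The
result $\omega$ is an invariant minimiser. By Lemmas~\ref{lem:power}
and~\ref{lem:adapted}(1), its support is a chain. An order-preserving
permutation of a finite chain is the identity, so every operation in the support
is symmetric.

For $h\in\M$ and tuples $\bs x^1,\dots,\bs x^k$, the function
$H(g)=h(g(\bs x^1,\dots,\bs x^k))$ is a minor of $h$. By Lemma~\ref{lem:minors},
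it lies in $\M_n$. Hence $H(\omega)\le H(p)$, which is the defining inequality
of a fractional polymorphism. Tractability follows from Theorem~\ref{thm:blp}.
\qed
\end{proof}

\section{Cores and a Graph of Links}\label{sec:graph}

For a language $\Gamma$, let $K_\Gamma\subseteq\R^D$ be the convex cone
generated by its unary minors. If a set is the set of minimisers of a member of
$K_\Gamma$, then that member can be taken to be a rational combination of
minors, since the coefficients are subject to a rational linear system.

\begin{lemma}\label{lem:core}
If $\Gamma$ is a core, then each $a\in D$ is the unique minimiser of some
$u_a\in K_\Gamma$. Conversely, if each $a$ is the unique minimiser of a
non-negative combination of unary members of $\Gamma$, then $\Gamma$ is a core.
\end{lemma}

\begin{proof}
For the first statement we may assume that $\Gamma$ is finite. Suppose that
$u_a$ does not exist. By linear programming duality, there is a distribution $p$
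on $D\setminus\{a\}$ with $u(p)\le u(a)$ for all unary minors $u$. Let $e_{ab}$
send $a$ to $b$ and fix the other elements. For $h\in\Gamma$ and a tuple
$\bs t$, the function $b\mapsto h(e_{ab}(\bs t))$ is a unary minor. Hence
$\sum_b p(b)h(e_{ab}(\bs t))\le h(\bs t)$. This is a unary fractional
polymorphism supported on non-injective operations, a contradiction. For the
converse, every operation in the support of a unary fractional polymorphism of
the finitely many members involved must fix each $a$.
\qed
\end{proof}

\begin{definition}
A two-element set $\{a,b\}$ is a \emph{link} of $\Gamma$ if it is the set of
minimisers of a member of $K_\Gamma$. The graph $G_\Gamma$ has two vertices
$\arc{ab}$ and $\arc{ba}$ for each link, joined by a \emph{reversal edge}. In
addition, $\arc{ab}$ and $\arc{cd}$ are joined by an edge, possibly a loop, if
some binary section $h$ of $\Gamma$ satisfies
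\begin{equation}\label{eq:edge}
h(a,d)+h(b,c)<h(a,c)+h(b,d).
\end{equation}
\end{definition}

The next result is the usual odd cycle argument, cf.~\cite{KZ,JKT,TZ}.

\begin{proposition}\label{prop:hard}
If $\Gamma$ is a core and $G_\Gamma$ is not bipartite, then $\Gamma$ is NP-hard.
\end{proposition}

\begin{proof}
Suppose that $h$ satisfies \eqref{eq:edge}. By adding non-negative multiples of
$u_a,u_b$ in the first variable and of $u_c,u_d$ in the second, we can arrange
that $h(a,d)=h(b,c)<h(a,c)=h(b,d)$. Next add large multiples of functions that
witness the two links. This gives a combination of minors whose minimisers are
exactly $(a,d)$ and $(b,c)$.

Let $\arc{a_0b_0},\dots,\arc{a_\ell b_\ell}=\arc{a_0b_0}$ be a closed walk of
odd length $\ell$, and take variables $x_0,\dots,x_\ell$. If the $i$th step is a
reversal edge, identify $x_{i-1}$ with $x_i$. Otherwise, apply the function just
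constructed to $(x_{i-1},x_i)$. The second case occurs at least once, because
the reversal edges form a matching. The sum of these functions has exactly two
minimisers, $(a_0,b_1,a_2,\dots,b_\ell)$ and $(b_0,a_1,b_2,\dots,a_\ell)$. Now
minimise over all variables except $x_0$ and $x_\ell$, and apply
Theorem~\ref{thm:mc} to a finite core in $\Gamma$ that contains the functions
used.
\qed
\end{proof}

\section{Classification for Arbitrary $D$}\label{sec:class}

One more ingredient is needed, namely the construction of an order from a
2-colouring of $G_\Gamma$. Its proof is also given in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:order}
Let $\Gamma$ be a core such that $G_\Gamma$ is bipartite. Then there is a
partial order $P$ on $D$ such that every covering pair is a link, every binary
section of $\Gamma$ is Monge on $P$, and $K_\Gamma$ is contained in a cone
adapted to $P$.
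\end{proposition}

\begin{theorem}\label{thm:main}
For a core $\Gamma$ on a finite domain, the following are equivalent.
\begin{enumerate}
\item The graph $G_\Gamma$ is bipartite.
\item $\Gamma\subseteq\Gamma(P,\Lambda)$ for some defect system $(P,\Lambda)$.
\end{enumerate}
If these conditions hold, then $\Gamma$ is tractable. If they fail, then
$\Gamma$ is NP-hard.
\end{theorem}

\begin{proof}
Assume (1), and take $P$ from Proposition~\ref{prop:order}. By
Proposition~\ref{prop:local}, there is a set $\Lambda$ satisfying (D3) such that
$U(\Lambda)$ is adapted to $P$ and contains $K_\Gamma$. Then (D2) holds. Since
the covering pairs are links, (D1) follows from Lemma~\ref{lem:adapted}(2). The
unary sections of $\Gamma$ lie in $K_\Gamma$, and the binary ones are Monge.
This proves (2).

Assume (2). By Lemma~\ref{lem:minors}, $K_\Gamma\subseteq U(\Lambda)$, so every
link is a comparable pair by Lemma~\ref{lem:adapted}(2). Colour $\arc{ab}$
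according to whether $a<b$ or $b<a$. By \eqref{eq:monge}, no edge joins two
vertices of the same colour.

The last two statements are Propositions~\ref{prop:tract} and~\ref{prop:hard}.
\qed
\end{proof}

\begin{corollary}
Let $\Gamma$ be a core, and let $\Gamma'$ be the set of its minors of arity at
most two. Then $\Gamma$ and $\Gamma'$ are both tractable or both NP-hard.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:core}, $\Gamma'$ is a core. By Definition~\ref{def:system} and
Lemma~\ref{lem:minors}, the two languages are contained in the same classes
$\Gamma(P,\Lambda)$.
\qed
\end{proof}

We next show that none of the classes in Theorem~\ref{thm:main} can be omitted
or enlarged.

\begin{theorem}\label{thm:max}
Each $\Gamma(P,\Lambda)$ is a tractable core, and it becomes NP-hard when any
further function is added. Two defect systems define the same language only if
they are equal up to reversal of the order. Thus, unless {\rm P = NP}, the
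defect systems on $D$, up to reversal, are in bijection with the maximal
tractable cores on $D$.
\end{theorem}

\begin{proof}
Rational functions are dense in $U(\Lambda)$, so $\Gamma(P,\Lambda)$ is a core
by (D1) and Lemma~\ref{lem:core}. In view of Theorem~\ref{thm:main}, it is
enough to show that $\Gamma(P,\Lambda)\subseteq\Gamma(P',\Lambda')$ forces the
two systems to agree up to reversal. By density, this inclusion gives
$U(\Lambda)\subseteq U(\Lambda')$. By Farkas' lemma,
$\cone\Lambda'\subseteq\cone\Lambda$.

Let $u^*$ be a rational strict solution of $\Lambda$, and let $A,B$ be up-sets
of $P$. For a large integer $M$, the function
$Mu^*(s)+Mu^*(t)-1_A(s)1_B(t)$ lies in $\Gamma(P,\Lambda)$. It is therefore
Monge on $P'$, which means that
\[
(1_A(x')-1_A(x))\,(1_B(y')-1_B(y))\ge0
\qquad\text{whenever $x<x'$ and $y<y'$ in $P'$.}
\]
If $x\not\le x'$ and $y'\not\le y$ in $P$, this fails for the up-sets generated
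by $x$ and by $y'$. Hence $P'$ is contained in $P$ or in its reverse, and we may
assume that it is contained in $P$. By (D1) for $\Lambda$ and (D2) for
$\Lambda'$, every covering pair of $P$ is comparable in $P'$. So $P'=P$.

Let $L\in\Lambda$ be at the defect $\{b,c\}$, and put $p=\frac12([b]+[c])$. By
Lemma~\ref{lem:adapted}(1), there is a chain distribution $q$ with
$p-q\in\cone\Lambda'$. This vector is non-zero, lies in $\cone\Lambda$, and has
no positive coordinate outside $\{b,c\}$. By (D3), it is a positive multiple of
$L$. Hence $\cone\Lambda=\cone\Lambda'$. This cone is pointed, since strict
solutions exist, and (D3) shows that neither generating set has a redundant
member. So both $\Lambda$ and $\Lambda'$ consist of the normalised generators of
its extreme rays.
\qed
\end{proof}

On four elements, {\sc Min CSP} needs only orders with at most one defect. This
is far from true in general. There are $2^{d^2/4+O(d)}$ partial orders on $d$
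elements~\cite{KR}, and the following lower bound matches this up to the linear
term in the exponent.

\begin{proposition}\label{prop:count}
Let $|D|=d\ge4$. Any family of defect systems whose classes contain all
$\{0,1\}$-valued cores with bipartite graph uses at least
$2^{\lfloor(d-2)^2/4\rfloor}$ partial orders.
\end{proposition}

\begin{proof}
Fix distinct $z,z'\in D$, and split $E=D\setminus\{z,z'\}$ into two parts as
equal as possible. Given a bipartite graph between the parts, order $E$ by
directing the edges from the first part to the second, and put $z<z'$ below all
of $E$. Impose $u(x)+u(y)\ge u(z)+u(z')$ at every defect $\{x,y\}$. By
Lemma~\ref{lem:centred}, this is a defect system $(P,\Lambda)$. Let $\Gamma$
consist of its $\{0,1\}$-valued functions of arity at most two.

For each chain $C\subseteq E$, the language $\Gamma$ contains
$1-1_{C\cup\{z\}}$ and $1-1_{C\cup\{z'\}}$. If $C\ne\emptyset$, then $C$ is the
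set of minimisers of their sum. If $C=\emptyset$, their unique minimisers are
$z$ and $z'$. So $\Gamma$ is a core, and every comparable pair in $E$ is a link.
For a defect $\{x,y\}$, let $h(s,t)$ be $1$ if $s\ge x$ or $t\ge y$, and $0$
otherwise. This function is Monge, and its unary sections are constant or vanish
at $z$ and $z'$. So $h\in\Gamma$. Also,
$h(x,y)+h(y,x)<h(x,x)+h(y,y)$.

If $\Gamma\subseteq\Gamma(P',\Lambda')$, it follows that two elements of $E$ are
comparable in $P'$ exactly when they are comparable in $P$. Hence different
bipartite graphs require different orders.
\qed
\end{proof}

\section{Classification for $|D|=4$ and $|D|=5$}\label{sec:small}

We begin with arbitrary rational costs on four elements. Write
$\langle x,y;z\rangle$ for an inequality
$\lambda u(x)+(1-\lambda)u(y)\ge u(z)$. Each occurrence has its own parameter
$\lambda\in(0,1)$.

\begin{theorem}\label{thm:four}
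Up to renaming the elements and reversing the order, the defect systems on
$\{a,b,c,d\}$ are exactly the following, where $\lambda\in(0,1)$ and
$\mu\in[0,1]$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c@{\quad}l@{\qquad}l}
 & Order & Inequalities\\ \hline
1 & $a<b<c<d$ & none\\
2 & $a<b,c<d$ & $\lambda u(b)+(1-\lambda)u(c)\ge\mu u(a)+(1-\mu)u(d)$\\
3 & $a<d<b,c$ & $\lambda u(b)+(1-\lambda)u(c)\ge\mu u(a)+(1-\mu)u(d)$\\
4 & $a<b$ and $a<c<d$ & $\langle b,c;a\rangle$, $\langle b,d;a\rangle$\\
5 & $a<b,c,d$ & $\langle b,c;a\rangle$, $\langle b,d;a\rangle$, $\langle c,d;a\rangle$\\
6 & $a<b>c<d$ & $\langle a,c;b\rangle$, $\langle b,d;c\rangle$
\end{tabular}
\end{center}
A core on four elements is tractable if it lies in the class of one of these
systems, and is NP-hard otherwise.
\end{theorem}

\begin{proof}
Consider the comparability graph of a defect system. By
Lemma~\ref{lem:centred}(1), each vertex is adjacent to all others or lies on a
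path with three vertices. So the graph is connected, and there are six
possibilities.

The complete graph, the complete graph minus an edge, the triangle with a
pendant edge, and the star give the orders in rows 1--5. In these orders, an
element comparable with both elements of a defect is comparable with all
elements. Lemma~\ref{lem:centred}(2) shows that the defect systems on them are
precisely those listed.

The path gives the order in row 6. No exchange inequality exists at $\{a,d\}$,
and Lemma~\ref{lem:centred}(1), applied to $a$ and $d$, forces the two listed
inequalities. Conversely, given their parameters, choose reals
$t_a<t_b<t_c<t_d$ such that $x\mapsto t_x$ satisfies both with equality. The
strict solutions are then the strictly convex functions on these four points.
This gives (D1) and (D2). The first inequality alone involves $a$ and the second
alone involves $d$, which gives (D3).

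The 4-cycle gives the order $a,c<b,d$. Both defects must carry an inequality,
and by symmetry we may take these to be $\langle a,c;b\rangle$ and
$\langle b,d;c\rangle$. A solution whose minimisers are exactly $a$ and $d$
would have both $u(c)>u(b)$ and $u(b)>u(c)$. So (D1) fails. The final statement
follows from Theorem~\ref{thm:main}.
\qed
\end{proof}

For {\sc Min CSP}, the weights in an exchange inequality are restricted.

\begin{lemma}\label{lem:01}
Let $\Gamma\subseteq\Gamma(P,\Lambda)$ be a $\{0,1\}$-valued core. For all
$x\ne y$, there is a $\{0,1\}$-valued solution with $u(x)=0$ and $u(y)=1$. Every
inequality \eqref{eq:exch} in $\Lambda$ has
$\gamma_z\le\min\{\lambda,1-\lambda\}$ for all $z\in Z$. In particular,
$|Z|\ge2$, and if $|Z|=2$, then all four weights equal $\frac12$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core}, some unary minor has $u(x)<u(y)$, and it is a solution
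by Lemma~\ref{lem:minors}. Taking $(x,y)=(b,z)$ in \eqref{eq:exch} gives
$\gamma_z\le1-\lambda$, and taking $(x,y)=(c,z)$ gives $\gamma_z\le\lambda$.
\qed
\end{proof}

\begin{lemma}\label{lem:mm}
Let $z<z'$ be comparable with all elements of $P$, and let $\Lambda$ consist of
$u(x)+u(y)\ge u(z)+u(z')$ for all defects $\{x,y\}$. Let $(f,g)$ be
$(\min,\max)$ on equal or comparable arguments, and $(z,z')$ on defects. Then
$\M(P,\Lambda)$ is the set of functions with the multimorphism $(f,g)$.
\end{lemma}

\begin{proof}
The inequalities that define $\M(P,\Lambda)$ are instances of the multimorphism
inequality. Conversely, let $\omega$ be the binary fractional polymorphism from
Proposition~\ref{prop:tract}. Its marginal $q$ at the coordinate $(x,y)$ is a
chain distribution, and $\frac12([x]+[y])-q\in\cone\Lambda$. A member of
$\cone\Lambda$ is positive on the defect of each inequality that it uses. It
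follows that $q=\frac12([x]+[y])$ unless $\{x,y\}$ is a defect, in which case
$q=\frac12([z]+[z'])$. Thus $\omega$ and $\frac12([f]+[g])$ are chain
distributions with the same marginals, and so they are equal.
\qed
\end{proof}

On four elements, Lemma~\ref{lem:01} leaves only rows 1--3 of
Theorem~\ref{thm:four}, with $\lambda=\mu=\frac12$. By Lemma~\ref{lem:mm}, this
is the classification of Jonsson, Kuivinen and Thapper~\cite{JKT}. The next case
is as follows.

\begin{theorem}\label{thm:five}
A $\{0,1\}$-valued core on five elements is tractable if its binary sections are
Monge on a partial order for which one of the following holds. Otherwise it is
NP-hard.
\begin{enumerate}
\item There are elements $z<z'$, comparable with all elements, such that every
unary section satisfies $u(x)+u(y)\ge u(z)+u(z')$ at every defect $\{x,y\}$.
\item There is exactly one defect $\{b,c\}$, and every unary section satisfies
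$u(b)+2u(c)\ge u(z_1)+u(z_2)+u(z_3)$, where $z_1,z_2,z_3$ are the remaining
elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Both cases describe defect systems, by Lemma~\ref{lem:centred}(2). By
Theorem~\ref{thm:main}, it remains to show that a $\{0,1\}$-valued core in
$\Gamma(P,\Lambda)$ satisfies (1) or (2). If $\Lambda=\emptyset$, then $P$ is a
chain and (1) holds.

Suppose that some inequality \eqref{eq:exch} has $|Z|=3$. Then $\{b,c\}$ is the
only defect, and we may assume that $\lambda\le\frac12$. By Lemma~\ref{lem:01},
every $\gamma_z$ is at most $\lambda$. If they all equal $\lambda$, then
$\lambda=\frac13$ and (2) holds. Otherwise, two elements $z<z'$ of $Z$ have
$\gamma_z+\gamma_{z'}>1-\lambda$. Let $u$ be a $\{0,1\}$-valued solution. If
$u(b)+u(c)=0$, then $u$ vanishes on $Z$. If $u(b)+u(c)=1$, then the left-hand
side of \eqref{eq:exch} is at most $1-\lambda$, so $u(z)$ and $u(z')$ are not
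both $1$. Hence $u(b)+u(c)\ge u(z)+u(z')$ in all cases, and (1) holds.

Suppose now that all inequalities have $|Z|=2$. Let $u(b)+u(c)\ge u(z)+u(z')$ be
one of them, and let $w$ be the fifth element. If $w$ is comparable with all
elements, then (1) holds. Otherwise, Lemma~\ref{lem:centred}(1) gives an
inequality $u(w)+u(s)\ge u(t)+u(t')$ in $\Lambda$. The set $\{s,t,t'\}$ is a
chain not containing $w$, so by symmetry we may assume that it is $\{b,z,z'\}$.

If $s=z$, then adding the two inequalities gives $u(w)+u(c)\ge2u(z')$. This
fails for a $\{0,1\}$-valued solution with $u(c)=0$ and $u(z')=1$, contradicting
Lemma~\ref{lem:01}. The case $s=z'$ is symmetric, so $s=b$. Then $z$ and $z'$
are comparable with all elements, while $b$ is incomparable with both $c$ and
$w$. It follows that every inequality in $\Lambda$ has $Z=\{z,z'\}$. By
Lemma~\ref{lem:centred}(2), there is one at every defect, and (1) holds.
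\qed
\end{proof}

Case (1) is described by a multimorphism, by Lemma~\ref{lem:mm}. It includes the
pentagon and the five-element diamond lattice. Case (2) is of a different kind.

\begin{proposition}
There is a tractable $\{0,1\}$-valued core on five elements all of whose binary
multimorphisms are also multimorphisms of an NP-hard language.
\end{proposition}

\begin{proof}
Take the order $z_1<z_2<z_3<b,c$ and the inequality of
Theorem~\ref{thm:five}(2). Let $h(s,t)$ be $1$ if $s=b$ or $t=c$, and $0$
otherwise; the same function appears in a four-element example in~\cite{JKT}.
Let $\Gamma$ consist of $h$ and all $\{0,1\}$-valued solutions. The function $h$
is Monge, and its unary sections are solutions.

The functions $1_{\{b,z_i\}}$ and $1-1_{\{b,z_i\}}$ satisfy the inequality with
equality, and $1_{\{b\}}$ satisfies it strictly. Up to additive constants, their
non-negative combinations give all solutions. Hence $\Gamma$ is a core, by (D1)
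and Lemma~\ref{lem:core}, and it is tractable.

Let $(f,g)$ be a binary multimorphism of $\Gamma$, and let $x,y\in D$. Every
solution is non-negative on $r=[x]+[y]-[f(x,y)]-[g(x,y)]$. Therefore
\[
r=\tau\,([b]+2[c]-[z_1]-[z_2]-[z_3])\quad\text{for some }\tau\ge0.
\]
Here $\tau=r(b)$ is an integer and $3\tau\le2$, so $r=0$. Thus $(f,g)$ is a
multimorphism of every unary function, and in particular of
$\Gamma\cup\{1-1_{\{b,c\}}\}$. In this language $\{b,c\}$ is a link, and $h$
gives a loop at $\arc{bc}$. It is NP-hard by Proposition~\ref{prop:hard}.
\qed
\end{proof}

\section{Proofs of Propositions~\ref{prop:local} and~\ref{prop:order}}
\label{sec:proofs}

For the first proposition, we enlarge the cone as far as possible and then
examine its facets.

\begin{proof}[Proposition~\ref{prop:local}]
Consider the midpoint rules $m$ with $K\subseteq U_m$. They exist by
Lemma~\ref{lem:adapted}(1), and they form a compact set. For each of them, $U_m$
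is adapted by Lemma~\ref{lem:adapted}(3). If $m^t\to m$, then a function that
lies in infinitely many $U_{m^t}$ lies in $U_m$. By Fatou's lemma, the volume of
the intersection of $U_m$ with the unit ball is upper semicontinuous in $m$.
Choose $m$ to maximise this volume. Since the cones are closed and convex with
non-empty interior,
\begin{equation}\label{eq:maximal}
U_m\subseteq U_{m'}\quad\text{implies}\quad U_m=U_{m'}
\end{equation}
for every midpoint rule $m'$.

Let $C$ be the cone generated by the vectors $L_e$ of $m$. It is pointed,
because $U_m$ has non-empty interior. By Farkas' lemma, it consists of the
vectors on which all members of $U_m$ are non-negative. The coordinates of every
vector in $C$ sum to zero. A non-zero vector in $C$ has at least two positive
coordinates. Indeed, if $x$ were the only one, then a member of $U_m$ with
unique minimiser $x$ would be negative on it. Hence $L_e$ is positive exactly on
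$e$, and no two of the $L_e$ are parallel.

Suppose that $L_e$ spans an extreme ray of $C$, where $e=\{b,c\}$. We claim that
\begin{equation}\label{eq:claim}
\text{every $r\in C$ with no positive coordinate outside $e$ lies on this ray.}
\end{equation}
Put $p=\frac12([b]+[c])$. For small $\varepsilon>0$, the vector
$p-\varepsilon r$ is a distribution. By Lemma~\ref{lem:adapted}(1), there is a
chain distribution $q$ such that $r'=p-\varepsilon r-q$ lies in $C$. Then
$L'=p-q=\varepsilon r+r'$ lies in $C$ as well. Let $m'$ be obtained from $m$ by
replacing $m_e$ with $q$. We have $U_m\subseteq U_{m'}$, so equality holds by
\eqref{eq:maximal}. Thus $L'$ and the vectors $L_{e'}$ with $e'\ne e$ generate
$C$. One of them must span the extreme ray through $L_e$, and this can only be
$L'$. Since the ray is extreme, it also contains $r$. This proves
\eqref{eq:claim}.

Let $Z$ be the set on which $L_e$ is negative. It is contained in $\supp m_e$,
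so it is a chain. Suppose that some $z\in Z$ is incomparable with $b$. For small
$\delta>0$, the vector $L_e+\delta L_{\{b,z\}}$ is still negative at $z$, so it
has no positive coordinate outside $e$. By \eqref{eq:claim}, $L_{\{b,z\}}$ is
then parallel to $L_e$. This is impossible, as $z\ne c$. The same argument
applies to $c$. So every element of $Z$ is comparable with $b$ and $c$, and a
positive multiple of $L_e$ is an exchange inequality at $e$.

Let $\Lambda$ consist of these inequalities, one for each extreme ray of $C$.
Then $U(\Lambda)=U_m$. A non-negative combination of $\Lambda$ that lies on an
extreme ray can use only the member on that ray, so (D3) follows from
\eqref{eq:claim}.
\qed
\end{proof}

For the second proposition, we direct the links by a linear function and then
construct a midpoint rule. The lexicographic choice below is that of a pulling
triangulation~\cite{DRS}.

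\begin{proof}[Proposition~\ref{prop:order}]
Write $K=K_\Gamma$, and let $S$ be its linear span. Let $A$ be one class of a
2-colouring of $G_\Gamma$. It contains exactly one direction of each link. For
$\arc{ab},\arc{cd}\in A$ and every binary section $h$, we have
\begin{equation}\label{eq:diff}
h(a,c)-h(a,d)\le h(b,c)-h(b,d).
\end{equation}
Thus, for $\arc{cd}\in A$, the function $\psi=h(\cdot,c)-h(\cdot,d)$ lies in $S$
and satisfies $\psi(a)\le\psi(b)$ for all $\arc{ab}\in A$. Call $\arc{ab}\in A$
\emph{active} if one of these functions has $\psi(a)<\psi(b)$. Adding up one
such function for each active vertex gives a member of $S$ that strictly
increases along all of them. By Lemma~\ref{lem:core}, $S$ separates the points
of $D$. So a small perturbation gives an injective $\varphi\in S$ with
$\varphi(a)<\varphi(b)$ for all active $\arc{ab}$.

Direct every link towards the larger value of $\varphi$. Then \eqref{eq:diff}
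holds for any two directed links. Indeed, if both are active, their directions
have not changed. If one of them is not active, then \eqref{eq:diff} is an
equality for all $h$, whichever directions are chosen. (For the second link, use
that binary sections are closed under swapping the variables.) Let $P$ be the
reachability order of the directed links. Its covering pairs are links. Summing
\eqref{eq:diff} along two directed paths shows that every binary section is
Monge on $P$.

Next we define a midpoint rule. List $D$ as $a_1,\dots,a_d$ in increasing order
of $\varphi$, and fix $u_0\in\ri K$. For a defect $e=\{b,c\}$, put
$p=\frac12([b]+[c])$. Among the minimisers of $u_0$ over $Q_K(p)$, let $m_e=q$
be the one for which $(q(a_1),\dots,q(a_d))$ is lexicographically largest. We
must show that $\supp q$ is a chain.

By Lemma~\ref{lem:sep}, $\supp q$ is contained in the set $B$ of minimisers of
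some $u\in\ri K$. Regard each $x\in D$ as the point $v\mapsto v(x)$ of the dual
space $S^*$, and let $\Pi$ be the convex hull of $B$. The functions $u_x$ of
Lemma~\ref{lem:core} show that the elements of $B$ are distinct vertices of
$\Pi$. If $v\in S$ is minimised on $\Pi$ exactly along an edge, then for small
$\varepsilon>0$ the function $u+\varepsilon v$ lies in $K$, and its minimisers
in $D$ are the two ends of that edge. Hence every edge of $\Pi$ is a link.

Let $x,y\in\supp q$ with $\varphi(x)<\varphi(y)$, and let $\Phi$ be the smallest
face of $\Pi$ containing their midpoint. This face contains $x$ and $y$, and the
midpoint lies in its relative interior. So there is a distribution $r$ whose
support is the whole vertex set of $\Phi$ and which satisfies
$v(r)=\frac12(v(x)+v(y))$ for all $v\in S$. For small $\varepsilon>0$, the
distribution
\[
q+\varepsilon\bigl(r-\tfrac12[x]-\tfrac12[y]\bigr)
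\]
is another minimiser of $u_0$ over $Q_K(p)$. It is lexicographically larger than
$q$ unless $x$ is the vertex of $\Phi$ with the least value of $\varphi$. So $x$
is that vertex. As $\varphi$ is linear on $\Phi$, every other vertex of $\Phi$
has a neighbour in $\Phi$ with a smaller value. Thus there is a directed path of
links from $x$ to $y$, and $x<y$ in $P$.

We have shown that $m$ is a midpoint rule, and $K\subseteq U_m$ by construction.
For each defect, $p$ itself lies in $Q_K(p)$ and differs from $m_e$. Hence
either $u_0(L_e)>0$, or $u_0(L_e)=0$ and the first non-zero coordinate of $L_e$
is negative. For small $\eta>0$, the function
$u_0-\sum_i\eta^i1_{\{a_i\}}$ is therefore positive on every $L_e$. So $U_m$ has
non-empty interior, and it is adapted by Lemmas~\ref{lem:core}
and~\ref{lem:adapted}(3).
\qed
\end{proof}

\section{Discussion}

The two ingredients of a 1-defect chain, an order and an inequality at an
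incomparable pair, turn out to describe all tractable finite-valued cores,
provided that arbitrary orders and weights are allowed. A maximal class on $d$
elements is specified by its order and $O(d^3)$ real numbers, and membership is
tested on one or two arguments at a time. Theorem~\ref{thm:main} also gives a
simple test for a finite core: solve one linear program for each pair of
elements to find the links, and try to 2-colour $G_\Gamma$. A polynomial-time
test for cores, based on the ellipsoid method, was given in~\cite{TZ}.

For general $d$, the defect systems are specified by the conditions (D1)--(D3),
which can be checked by linear programming for given weights. We have turned
these conditions into lists only in the cases of Section~\ref{sec:small}. By
Lemma~\ref{lem:centred}, every order with a least or a greatest element carries
a defect system, and row 6 of Theorem~\ref{thm:four} shows that other orders
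occur too. We do not know a purely combinatorial characterisation of the orders
that occur. Finally, the proofs rely on all costs being finite, and they say
nothing about languages with crisp constraints.

\begin{thebibliography}{99}

\bibitem{Batyrev}
V.~V. Batyrev.
On the classification of smooth projective toric varieties.
\emph{T\^ohoku Math. J.}, 43:569--585, 1991.

\bibitem{CCJK}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin.
The complexity of soft constraint satisfaction.
\emph{Artificial Intelligence}, 170(11):983--1016, 2006.

\bibitem{Creignou}
N.~Creignou.
A dichotomy theorem for maximum generalized satisfiability problems.
\emph{J. Comput. Syst. Sci.}, 51(3):511--522, 1995.

\bibitem{DJKK}
V.~Deineko, P.~Jonsson, M.~Klasson, and A.~Krokhin.
The approximability of Max CSP with fixed-value constraints.
\emph{J. ACM}, 55(4), 2008.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
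\emph{Triangulations}. Springer, 2010.

\bibitem{DK}
M.~Dvorak and V.~Kolmogorov.
Generalized minimum 0-extension problem and discrete convexity.
arXiv:2109.10203.

\bibitem{Hirai}
H.~Hirai.
Discrete convexity and polynomial solvability in minimum 0-extension problems.
\emph{Math. Program.}, 155:1--55, 2016.

\bibitem{HKP}
A.~Huber, A.~Krokhin, and R.~Powell.
Skew bisubmodularity and valued CSPs.
\emph{SIAM J. Comput.}, 43(3):1064--1084, 2014.

\bibitem{JKK}
P.~Jonsson, M.~Klasson, and A.~Krokhin.
The approximability of three-valued Max CSP.
\emph{SIAM J. Comput.}, 35(6):1329--1349, 2006.

\bibitem{JKT}
P.~Jonsson, F.~Kuivinen, and J.~Thapper.
Min CSP on four elements: Moving beyond submodularity.
In \emph{Proc. CP 2011}. arXiv:1102.2880.

\bibitem{KR}
D.~J. Kleitman and B.~L. Rothschild.
Asymptotic enumeration of partial orders on a finite set.
\emph{Trans. Amer. Math. Soc.}, 205:205--220, 1975.

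\bibitem{KTZ}
V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y.
The power of linear programming for general-valued CSPs.
\emph{SIAM J. Comput.}, 44(1):1--36, 2015. arXiv:1311.4219.

\bibitem{KZ}
V.~Kolmogorov and S.~\v{Z}ivn\'y.
The complexity of conservative valued CSPs.
\emph{J. ACM}, 60(2), 2013.

\bibitem{Reid}
M.~Reid.
Decomposition of toric morphisms.
In \emph{Arithmetic and Geometry, Vol.~II}, pages 395--418. Birkh\"auser, 1983.

\bibitem{Rock}
R.~T. Rockafellar.
\emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{Takhanov}
R.~Takhanov.
A dichotomy theorem for the general minimum cost homomorphism problem.
In \emph{Proc. STACS 2010}, pages 657--668.

\bibitem{TZ}
J.~Thapper and S.~\v{Z}ivn\'y.
The complexity of finite-valued CSPs.
\emph{J. ACM}, 63(4), 2016. arXiv:1210.2987.

\bibitem{Topkis}
D.~M. Topkis.
Minimizing a submodular function on a lattice.
\emph{Oper. Res.}, 26(2):305--321, 1978.

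\end{thebibliography}

\end{document}
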